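# A short proof that the automorphism group of a free two-step nilpotent group of infinite rank is complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Tolstykh's theorem that $\operatorname{Aut}(N)$ is complete when $N$ is a free nilpotent group of class two and of arbitrary infinite rank. The only structural fact we assume is the standard description of the commutator subgroup of $N$.

## 1. Introduction

A group is *complete* if its centre is trivial and all its automorphisms are inner.

**Theorem** (Tolstykh [4]). *If $N$ is a free nilpotent group of class two and of infinite rank, then $\operatorname{Aut}(N)$ is complete.*

**Previous results.** Dyer and Formanek [2] proved the corresponding statement in finite rank other than $1$ and $3$. Tolstykh's proof in infinite rank [4] starts from a classification of the involutions of a free abelian group. It then characterizes, inside $\operatorname{Aut}(N)$, several classes of involutions, the inner automorphisms, and the IA-stabilizers of primitive elements. Finally it encodes the primitive elements of $N$ in $\operatorname{Aut}(N)$ and uses generators of the automorphism groups in finite rank.

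Tolstykh later extended the theorem to every nilpotency class $c\ge 2$ [5], and proved that $\operatorname{Out}(N)$ is complete in class two [7]. Both papers rely on results of [4]. I know of no earlier proof of the theorem that is independent of [4].

**What is new.** The contribution of this paper is the proof. It replaces all the steps listed above by two lemmas, each with a short direct argument.

1. An automorphism of $N$ is inner if and only if it has at most $\operatorname{rank}N$ conjugates. We prove this by conjugating with an explicit family of transvections.
2. An equivariant endomorphism of the module of IA-automorphisms that kills the inner automorphisms is zero. We prove this by examining a single coefficient.

The theorem then follows from a parity argument.

**Borrowed ideas.** Recognizing inner automorphisms by the size of their conjugacy classes is an idea of Tolstykh [6], who used it for free groups and groups of the form $F/R'$. His general description of small conjugacy classes [6, Proposition 1.2] rests on a theorem of Dixon, Neumann and Thomas [1] about subgroups of small index in symmetric groups. Our count needs neither result. The recursion along infinite cycles in Lemma 2 is adapted from the proof of [4, Theorem 4.1]. The last step combines the standard "centre kills" argument of group cohomology with reduction modulo squares, as in [2] and [4, Lemma 3.3]. All these arguments are given in full below.

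## 2. Notation

Let $X$ be a basis (free generating set) of $N$, of infinite cardinality $\kappa$. Put
$$G=\operatorname{Aut}(N),\qquad A=N/N',\qquad \Gamma=\operatorname{Aut}(A).$$
A bar denotes either of the natural maps $N\to A$ and $G\to\Gamma$. We write $A$ additively and regard $X$ also as a basis of $A$.

The subgroup $N'$ is central, and it is free abelian on the commutators $[x,y]=xyx^{-1}y^{-1}$, one for each two-element subset $\{x,y\}$ of $X$ [3, Chapter 5]. We may therefore identify $N'$ with $\Lambda^2A$ by $[u,v]=\bar u\wedge\bar v$. Coefficients in $A$ and $\Lambda^2A$ always refer to $X$, with the convention $y\wedge x=-x\wedge y$.

Consider the $\Gamma$-module
$$M=\operatorname{Hom}(A,\Lambda^2A),\qquad (\gamma\cdot f)(a)=\gamma\bigl(f(\gamma^{-1}a)\bigr),$$
where $\gamma(a\wedge b)=\gamma a\wedge\gamma b$. The values of $f\in M$ on $X$ can be prescribed freely, so $M$ is torsion-free and $|M|=2^\kappa$. The element $-1\in\Gamma$ acts on $M$ by $f\mapsto -f$.

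The endomorphisms of $N$ that induce the identity on $A$ are exactly the maps
$$\alpha_f\colon u\mapsto u\,f(\bar u)\qquad(f\in M).$$
They satisfy $\alpha_f\alpha_h=\alpha_{f+h}$, so they are automorphisms, called the *IA-automorphisms*. It follows that $G\to\Gamma$ is onto. Indeed, any $\gamma$ and $\gamma^{-1}$ lift to endomorphisms of $N$ by freeness, and both composites of these lifts are of the form $\alpha_f$, hence invertible. Direct substitution gives
$$g\,\alpha_f\,g^{-1}=\alpha_{\bar g\cdot f}\qquad(g\in G,\ f\in M).\tag{1}$$

For $a\in A$ define $\iota_a\in M$ by $\iota_a(b)=a\wedge b$. Conjugation by $u\in N$ is $\alpha_{\iota_{\bar u}}$. The map $a\mapsto\iota_a$ is injective, and $\gamma\cdot\iota_a=\iota_{\gamma a}$. Thus $\operatorname{Inn}(N)\cong A$, and under this isomorphism conjugation by $g\in G$ acts as $\bar g$.

## 3. Two lemmas

**Lemma 1.** *An element $g\in G$ lies in $\operatorname{Inn}(N)$ if and only if it has at most $\kappa$ conjugates in $G$.*

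*Proof.* The subgroup $\operatorname{Inn}(N)$ is normal and has cardinality $\kappa$, which gives one implication. Conversely, suppose that $g$ has at most $\kappa$ conjugates.

Let $w$ belong to some basis $Y$ of $N$. Let $p$ be the endomorphism of $N$ that kills $w$ and fixes the rest of $Y$. For $S\subseteq Y\setminus\{w\}$, let $t_S\in G$ send $y$ to $yw$ for $y\in S$ and fix the rest of $Y$. Since $pt_S^{-1}=p$, for $y\in Y$ we have
$$p\bigl(t_S^{-1}g\,t_S(y)\bigr)=\begin{cases}p(g(y))\,p(g(w))&\text{if }y\in S,\\ p(g(y))&\text{if }y\notin S.\end{cases}$$
If $p(g(w))\ne1$, then the conjugate $t_S^{-1}g\,t_S$ determines $S$, so $g$ has at least $2^\kappa>\kappa$ conjugates. Hence $g(w)$ lies in $\ker p$, which is the normal closure of $w$. That is,
$$g(w)=w^n[u,w]\quad\text{for some }n\in\mathbb Z\text{ and }u\in N.\tag{2}$$

We apply (2) to $w=x$, $y$ and $xy$, for distinct $x,y\in X$. It shows that $\bar g$ sends each of $x$, $y$ and $x+y$ to a multiple of itself. So $\bar g$ is a scalar, necessarily $\pm1$. If $\bar g=-1$, then by (1) the elements $\alpha_fg\alpha_f^{-1}=\alpha_{2f}\,g$, for $f\in M$, are $2^\kappa$ distinct conjugates of $g$. Therefore $\bar g=1$, and $g=\alpha_f$ for some $f\in M$.

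Now (2) says that $f(\bar w)\in A\wedge\bar w$. Write $f(x)=a_x\wedge x$ for each $x\in X$. For distinct $x,y\in X$ there is $b\in A$ with
$$a_x\wedge x+a_y\wedge y=f(x+y)=b\wedge(x+y).$$
Let $z\in X\setminus\{x,y\}$. Comparing the coefficients of $z\wedge x$ and of $z\wedge y$ shows that $z$ has the same coefficient in $a_x$, $b$ and $a_y$. Thus the coefficient $n_z$ of $z$ in $a_x$ is the same for all $x\ne z$. Looking at one fixed $a_x$, we see that only finitely many $n_z$ are nonzero. Put $a=\sum_z n_zz$. Then $a-a_x\in\mathbb Zx$ for every $x\in X$, so $f=\iota_a$ and $g$ is inner. $\square$

**Lemma 2.** *If $T$ is a $\Gamma$-module endomorphism of $M$ with $T(\iota_a)=0$ for all $a\in A$, then $T=0$.*

*Proof.* Fix distinct $x,y\in X$, and define a homomorphism $\lambda\colon M\to\mathbb Z$ by
$$\lambda(f)=\text{the coefficient of }x\wedge y\text{ in }(Tf)(x).$$
If $\sigma\in\Gamma$ fixes $x$ and $y$ and permutes the other elements of $X$ up to sign, then $(T(\sigma\cdot f))(x)=\sigma((Tf)(x))$, and so
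$$\lambda(\sigma\cdot f)=\lambda(f).\tag{3}$$

*Step 1: $\lambda(f)$ depends only on the pair $(f(x),f(y))$.* Suppose that $f(x)=f(y)=0$. Since $X$ is infinite, we can list $X\setminus\{x,y\}$ without repetition as $z_{j,n}$, with $j$ in some index set and $n\in\mathbb Z$. Let $\sigma$ fix $x,y$ and send $z_{j,n}$ to $z_{j,n+1}$. Define $h\in M$ by $h(x)=h(y)=h(z_{j,0})=0$ and
$$h(z_{j,n})-\sigma\bigl(h(z_{j,n-1})\bigr)=f(z_{j,n})\qquad(n\in\mathbb Z),$$
solving recursively in both directions from $z_{j,0}$. Then $f=h-\sigma\cdot h$, so $\lambda(f)=0$ by (3).

*Step 2: $\lambda=0$.* By Step 1 we may view $\lambda$ as a homomorphism on the group $\Lambda^2A\oplus\Lambda^2A$ of pairs $(f(x),f(y))$. This group is generated by the pairs $(u\wedge v,0)$ and $(0,u\wedge v)$ with distinct $u,v\in X$. If one of $u,v$ lies outside $\{x,y\}$, then changing the sign of that basis element negates the pair, so $\lambda$ vanishes on the pair by (3). Up to sign, the remaining generators are $(y\wedge x,0)$ and $(0,x\wedge y)$. These are the pairs of $\iota_y$ and $\iota_x$, which $T$ kills.

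*Step 3: $T=0$.* Let $h\in T(M)$ and $x\in X$. Since $x$ and $y$ were arbitrary in Step 2, the coefficient of $x\wedge y$ in $h(x)$ is zero for every $y\ne x$. Now take distinct $y,z\in X\setminus\{x\}$, and let $\gamma\in\Gamma$ send $z$ to $z+x$ and fix the rest of $X$. The coefficient of $x\wedge y$ in $(\gamma\cdot h)(x)=\gamma(h(x))$ is the sum of the coefficients of $x\wedge y$ and $z\wedge y$ in $h(x)$. This sum is zero by Step 2, because $\gamma\cdot h\in T(M)$. So the coefficient of $z\wedge y$ in $h(x)$ is zero too. Hence $h(x)=0$ for all $x\in X$. $\square$

## 4. Proof of the theorem

A central element of $G$ has only one conjugate, so by Lemma 1 it is of the form $\alpha_f$. It commutes with a lift of $-1\in\Gamma$, so (1) gives $f=-f$, and $f=0$. Thus $G$ has trivial centre.

Let $\Delta$ be an automorphism of $G$. By Lemma 1, it restricts to an automorphism of $\operatorname{Inn}(N)\cong A$. Since $G\to\Gamma$ is onto, this restriction is conjugation by an element of $G$. After composing $\Delta$ with an inner automorphism of $G$, we may assume that $\Delta$ fixes $\operatorname{Inn}(N)$ pointwise.

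For $g\in G$ and $\tau\in\operatorname{Inn}(N)$ we then have
$$\Delta(g)\,\tau\,\Delta(g)^{-1}=\Delta(g\tau g^{-1})=g\tau g^{-1}.$$
Hence $\overline{\Delta(g)}=\bar g$, and we can write $\Delta(g)=\alpha_{c(g)}\,g$ with $c(g)\in M$. By (1),
$$c(gg')=c(g)+\bar g\cdot c(g').\tag{4}$$

In particular, $\Delta(\alpha_f)=\alpha_{Df}$ for an additive map $D\colon M\to M$ that fixes every $\iota_a$. Applying $\Delta$ to (1) gives $\bar g\cdot Df=D(\bar g\cdot f)$. So Lemma 2 applies to $D-\mathrm{id}$ and yields $D=\mathrm{id}$, that is, $c(\alpha_f)=0$ for all $f$. By (4), $c(g)$ depends only on $\bar g$, and from now on we regard $c$ as a function on $\Gamma$.

Put $m=c(-1)$. Applying (4) to both sides of $\gamma(-1)=(-1)\gamma$ gives $c(\gamma)+\gamma\cdot m=m-c(\gamma)$, or
$$2c(\gamma)=m-\gamma\cdot m\qquad(\gamma\in\Gamma).\tag{5}$$
Fix $x\in X$, and consider the finite set of two-element subsets $\{u,v\}\subseteq X$ such that $u\wedge v$ has an odd coefficient in $m(x)$. Evaluating (5) at $x$ shows that this set is invariant under all permutations of $X$ that fix $x$. Every two-element subset has an infinite orbit under these permutations, so the set is empty.

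As $x$ was arbitrary, $m=2k$ for some $k\in M$. Since $M$ is torsion-free, (5) gives $c(\gamma)=k-\gamma\cdot k$. Therefore, by (1),
$$\Delta(g)=\alpha_{k-\bar g\cdot k}\,g=\alpha_k\,g\,\alpha_k^{-1}\qquad\text{for all }g\in G.$$
So $\Delta$ is inner, and $G$ is complete. $\blacksquare$
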